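\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A first moment proof of the unified stability property in spin glasses.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko showed that the Ghirlanda-Guerra identities and the Aizenman-Contucci stochastic stability together amount to a single invariance property of the Gibbs measure and a Gaussian field indexed by its atoms. We give a short self-contained proof. One integration by parts identifies the conditional mean of the reordered field, and a rotation of two Gaussian fields shows that this mean already determines the conditional law.
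\end{abstract}

\section{Introduction and main results.}

The Gibbs measure of the Sherrington-Kirkpatrick model \cite{SherK}, or of a mixed $p$-spin model, is usually studied through the overlaps of independent configurations drawn from it. By the Dovbysh-Sudakov theorem \cite{DS}, every thermodynamic limit of these overlaps can be realized by sampling from a random probability measure $G$ on the unit ball of $\ell_2$. We work in the setting of \cite{ACGG}, where this measure is atomic,
\begin{equation}
G=\sum_{l\geq 1} w_l\,\delta_{\xi_l},\qquad w_1\geq w_2\geq\ldots .
\label{G}
\end{equation}
Here $(\xi_l)$ lists the distinct atoms of $G$, and $Q=(\xi_l\cdot\xi_{l'})$ is their Gram matrix. The number of atoms may be finite. In that case indices run over the atoms only, and arrays are padded with zeros when their laws are compared. We write $R_{k,k'}=\sigma^k\cdot\sigma^{k'}$ for the overlaps of an i.i.d. sample $(\sigma^k)$ from $G$, $\la\cdot\ra$ for the average over this sample, and $\e$ for the expectation over all remaining randomness. Two properties of $G$ will concern us.

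\smallskip\noindent
1. {\it (Ghirlanda-Guerra identities \cite{GG})} For all integers $p\geq1$, $n\geq 2$ and all bounded measurable $f=f((R_{k,k'})_{k,k'\leq n})$,
\begin{equation}
n\,\e\la fR_{1,n+1}^p\ra=\e\la f\ra\,\e\la R_{1,2}^p\ra+\sum_{k=2}^n\e\la fR_{1,k}^p\ra .
\label{GG}
\end{equation}

\noindent
2. {\it (Aizenman-Contucci stochastic stability \cite{AC})} For an integer $p\geq1$, let $\gamma_Q$ be the law of a centered Gaussian sequence with covariance $(Q_{l,l'}^p)$, and let the field $g=(g_l)=(g_p(\xi_l))$ have law $\gamma_Q$ conditionally on $G$. For $t\in\Reals$, to \emph{tilt} $G$ by $tg$ means to replace its weights by
\begin{equation}
w_l^t=\frac{w_le^{tg_l}}{\sum_j w_je^{tg_j}} .
\label{density}
\end{equation}
Let $\pi$ be the permutation that makes $w_l^\pi:=w^t_{\pi(l)}$ non-increasing in $l$, with ties kept in their original order, and set $Q^\pi=(Q_{\pi(l),\pi(l')})$. Stochastic stability is the requirement that, for all $p\geq 1$ and $t\in\Reals$,
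\begin{equation}
X^\pi:=\bigl((w_l^\pi),Q^\pi\bigr)\ \stackrel{d}{=}\ X:=\bigl((w_l),Q\bigr).
\label{AC}
\end{equation}
Equality in law of arrays always refers to finite dimensional distributions.

\smallskip
Denote by $q^*$ the largest point in the support of the law of $R_{1,2}$ under $\e G^{\otimes2}$, and put
\begin{equation}
b_p=(q^*)^p-\e\la R_{1,2}^p\ra .
\label{bp}
\end{equation}
Our purpose is to give a simpler proof of the following theorem of D. Panchenko.

\begin{theorem}[\cite{ACGG}]\label{Th1}
Properties (\ref{GG}) and (\ref{AC}) both hold if and only if $G$ is almost surely concentrated on the sphere of radius $\sqrt{q^*}$ and, for all $p\geq1$ and $t\in\Reals$,
\begin{equation}
\Bigl((w_l^\pi),\bigl(g_p(\xi_{\pi(l)})-b_pt\bigr),Q^\pi\Bigr)
\stackrel{d}{=}
\Bigl((w_l),\bigl(g_p(\xi_l)\bigr),Q\Bigr).
\label{main}
\end{equation}
\end{theorem}

For the Ruelle probability cascades, (\ref{main}) goes back to E. Bolthausen and A.-S. Sznitman \cite{BS}. Theorem \ref{Th1} led Panchenko to the invariance principle of \cite{PGGnew} and from there to the proof of ultrametricity \cite{PUltra}; see the survey \cite{Overview}. We will not use any of these results.

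The proof in \cite{ACGG} matches all joint moments of the field and the overlaps on a sample, by induction on the degree. It then passes from moments to laws by Petersen's theorem \cite{Petersen}, and from samples to atoms by a limit of empirical measures. It also quotes two consequences of (\ref{GG}): concentration on a sphere \cite{PGG}, and M. Talagrand's theorem that the weights are Poisson-Dirichlet \cite{SG}.

We compute only the first moment. For a stochastically stable measure on the sphere, the Ghirlanda-Guerra identities say precisely that
\begin{equation}
\e\bigl(g_{\pi(l)}\,\big|\,X^\pi\bigr)=b_pt\quad\mbox{for all } l.
\label{mean}
\end{equation}
The main point is that (\ref{mean}) determines the whole conditional law. Take an independent copy $h$ of $g$ and perform the tilt by $tg$ in two independent steps, first by $t(g+h)/2$ and then by $t(g-h)/2$. Applying (\ref{mean}) to the first step shows that the reordered fields $y=(g_{\pi(l)}-b_pt)$ and $z=(h_{\pi(l)})$ satisfy
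\begin{equation}
\e\bigl(y_l+z_l\,\big|\,X^\pi,\,y-z\bigr)=0\quad\mbox{for all } l.
\label{reg}
\end{equation}
Given $X^\pi$, the field $z$ is Gaussian and independent of $y$, and (\ref{reg}) then forces $y$ to have the same law as $z$. This gives (\ref{main}) directly on the atoms, with no induction, no moment problem and no Poisson-Dirichlet distribution.

Several ingredients come from earlier work. The integration by parts (\ref{ibp}) is the one used for the easy implication in \cite{ACGG}, and the recovery of weights from frequencies in a sample is also used there. L.-P. Arguin \cite{Arguin} identified $b_pt$ as the common past velocity of an ergodic, stochastically stable particle system, and deduced (\ref{GG}) from a first moment identity closely related to (\ref{mean}). Composing independent tilts is a standard device in \cite{AA} and \cite{Arguin}. Turning a regression identity such as (\ref{reg}) into a differential equation for characteristic functions is a classical method \cite{KLR}. What appears to be new is the rotation that produces (\ref{reg}), and with it the reduction of (\ref{main}) to its first moment.

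\section{Proof of Theorem \ref{Th1}.}

We begin with two facts about the atoms. The first is the atomic case of Theorem 2 in \cite{PGG}, and we include a proof since it takes only a few lines.

\begin{lemma}\label{Lem1}
(a) Under (\ref{GG}), almost surely $\|\xi_l\|^2=q^*$ for all $l$.

\noindent
(b) Under (\ref{AC}), the weights are almost surely distinct, both before and after any given tilt (\ref{density}).
\end{lemma}
\textbf{Proof.} (a) Two replicas both equal $\xi_l$ with probability $w_l^2>0$, so $\|\xi_l\|^2\leq q^*$ almost surely. Suppose that $f=I(R_{1,1}\leq r)$ has $\e\la f\ra>0$ for some $0\leq r<q^*$. For even $p$, the Cauchy-Schwarz inequality and (\ref{GG}) with $n=2$ give
$$
2(rq^*)^{p/2}\,\e\la f\ra\geq 2\,\e\la fR_{1,3}^p\ra\geq\e\la f\ra\,\e\la R_{1,2}^p\ra .
$$
Cancel $\e\la f\ra$, take $p$th roots and let $p\to\infty$. We get $\sqrt{rq^*}\geq q^*$, a contradiction.

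(b) Take $p=t=1$. For $l\neq l'$ the difference $g_l-g_{l'}$ is, given $G$, Gaussian with variance $\|\xi_l-\xi_{l'}\|^2>0$, so $w_l^t\neq w_{l'}^t$ almost surely. By (\ref{AC}), the absence of ties passes to $(w_l)$, and then to every other tilt.
\qed

From now on we fix $p$ and write $b=b_p$ and $y_l=g_{\pi(l)}-bt$. Since $g$ has law $\gamma_Q$ given $X$, property (\ref{main}) is equivalent to (\ref{AC}) together with the statement that
\begin{equation}
\mbox{the conditional law of $y$ given $X^\pi$ is $\gamma_{Q^\pi}$.}
\label{goal}
\end{equation}
Jensen's inequality for the denominator in (\ref{density}), followed by Cauchy-Schwarz, gives
\begin{equation}
\e\sum_l w_l^t|g_l|\leq\e\sum_{l,j}w_lw_j|g_l|e^{t(g_l-g_j)}\leq e^{4t^2}.
\label{int}
\end{equation}
As $w_l^\pi$ is positive and is a function of $X^\pi$, it follows that $\e(|y_l|\mid X^\pi)<\infty$ almost surely. This is all the integrability we need, since conditional expectations will be understood as means of regular conditional distributions.

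\begin{lemma}\label{Lem2}
Suppose that (\ref{AC}) holds and $G$ is concentrated on the sphere of radius $\sqrt{q^*}$. For each $t\neq0$, the identities (\ref{GG}) with exponent $p$ are equivalent to (\ref{mean}).
\end{lemma}
\textbf{Proof.} Given $G$ and $g$, draw i.i.d. indices $J=(J_k)_{k\geq1}$ according to the weights $(w_l^\pi)$, and denote the average over them by $\la\cdot\ra_\pi$. Then $S=(Q^\pi_{J_k,J_{k'}})_{k,k'\geq 1}$ is the overlap array of a sample from the tilted measure. Let $f$ be a bounded measurable function of the overlaps of the first $n\geq2$ replicas. Since $\partial w_j^t/\partial g_i=tw_j^t(\delta_{ij}-w_i^t)$, Gaussian integration by parts conditionally on $G$ gives
\begin{align}
\e\bigl\la y_{J_1}f(S)\bigr\ra_\pi
&=t\,\e\Bigl\la f(S)\Bigl(\sum_{k=1}^nS_{1,k}^p-nS_{1,n+1}^p-b\Bigr)\Bigr\ra_\pi
\nonumber\\
&=t\,\e\Bigl\la f(R)\Bigl(\e\la R_{1,2}^p\ra+\sum_{k=2}^nR_{1,k}^p-nR_{1,n+1}^p\Bigr)\Bigr\ra .
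\label{ibp}
\end{align}
In the first line we integrated term by term in the sum over $n$ atoms, which (\ref{int}) allows. In the second we used (\ref{AC}), $R_{1,1}=q^*$ and (\ref{bp}). Thus (\ref{GG}) holds if and only if the left side vanishes for all $n$ and $f$, that is, if and only if $\e(y_{J_1}\mid S)=0$.

Now $S$ and $(X^\pi,J)$ are almost surely measurable functions of each other. Indeed, $S_{k,k'}=q^*$ exactly when $J_k=J_{k'}$, so by the law of large numbers $w^\pi_{J_k}$ is the frequency of $q^*$ in the $k$th row of $S$. Every atom is sampled and the weights are distinct by Lemma \ref{Lem1}(b), so ranking these frequencies recovers $(w_l^\pi)$ and $J$. The entries of $S$ then give $Q^\pi$.

Given $X^\pi$, the indices $J$ are independent of $y$. Therefore
$$
\e(y_{J_1}\mid S)=\e(y_{J_1}\mid X^\pi,J)=m_{J_1},\quad\mbox{where } m_l=\e(y_l\mid X^\pi).
$$
Since $J_1=l$ with conditional probability $w_l^\pi>0$, this vanishes almost surely if and only if every $m_l$ does, which is (\ref{mean}).
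\qed

The next lemma is the key step. It uses (\ref{AC}) only to exclude ties.

\begin{lemma}\label{Lem3}
Suppose that (\ref{AC}) holds. If (\ref{mean}) holds with $s=t/\sqrt2$ in place of $t$, then (\ref{goal}) holds for $t$.
\end{lemma}
\textbf{Proof.} Conditionally on $G$, let $h$ be an independent copy of $g$, and set $z_l=h_{\pi(l)}$. Given $(G,g)$, the sequence $z$ has law $\gamma_{Q^\pi}$, which depends only on $X^\pi$. Hence,
\begin{equation}
\mbox{given $X^\pi$, $(h_{\pi(l)})$ has law $\gamma_{Q^\pi}$ and is independent of $(g_{\pi(l)})$.}
\label{fresh}
\end{equation}
We must therefore show that $y$ and $z$ have the same law given $X^\pi$.

Conditionally on $G$, the rotated fields
$$
g'=\frac{g+h}{\sqrt2},\qquad g''=\frac{g-h}{\sqrt2}
$$
are again independent with law $\gamma_Q$, and $tg=sg'+sg''$. Tilt $G$ first by $sg'$. Call the resulting permutation $\tau$ and the resulting weights and Gram matrix $X^\tau$, and let $\F$ be the $\sigma$-algebra generated by $X^\tau$ and $(g''_{\tau(l)})$. By (\ref{fresh}) for the pair $(g',g'')$, and then by the hypothesis,
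\begin{equation}
\e\bigl(g'_{\tau(l)}\,\big|\,\F\bigr)=\e\bigl(g'_{\tau(l)}\,\big|\,X^\tau\bigr)=bs\quad\mbox{for all } l.
\label{half}
\end{equation}
A further tilt by $sg''$ completes the tilt by $tg$, and this second step uses only $X^\tau$ and $(g''_{\tau(l)})$. Consequently $\pi=\tau\circ\kappa$ for an $\F$-measurable permutation $\kappa$, and both $X^\pi$ and $(g''_{\pi(l)})$ are $\F$-measurable. In particular we may replace $l$ by $\kappa(l)$ in (\ref{half}), which gives $\e(g'_{\pi(l)}\mid\F)=bs$. Since
$$
y_l+z_l=\sqrt2\,\bigl(g'_{\pi(l)}-bs\bigr),\qquad y_l-z_l=\sqrt2\,g''_{\pi(l)}-bt,
$$
we see that $\e(y_l+z_l\mid\F)=0$ and that $y-z$ is $\F$-measurable. This proves (\ref{reg}).

Let $U=\sum a_ly_l$ and $V=\sum a_lz_l$ be finite linear combinations with the same rational coefficients, and put
$$
\varphi(u)=\e\bigl(e^{iuU}\,\big|\,X^\pi\bigr),\qquad
\psi(u)=\e\bigl(e^{-iuV}\,\big|\,X^\pi\bigr).
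$$
Given $X^\pi$, the variables $U$ and $V$ are integrable and independent. So $\varphi$ and $\psi$ are continuously differentiable and, by (\ref{reg}),
$$
\varphi'(u)\psi(u)-\varphi(u)\psi'(u)
=i\,\e\bigl((U+V)e^{iu(U-V)}\,\big|\,X^\pi\bigr)=0 .
$$
Almost surely this holds for all rational $u$, and hence for all $u$. Because $V$ is conditionally centered Gaussian, $\psi$ is even and has no zeros. Thus $(\varphi/\psi)'=0$, and $\varphi(1)=\psi(1)=\psi(-1)$. In other words, for every $n$ the conditional characteristic functions of $(y_l)_{l\leq n}$ and $(z_l)_{l\leq n}$ almost surely agree at all rational points. By continuity they agree everywhere.
\qed

\noindent
\textbf{Proof of Theorem \ref{Th1}.}
Assume (\ref{GG}) and (\ref{AC}). Lemma \ref{Lem1} places $G$ on the sphere of radius $\sqrt{q^*}$. For $t=0$, (\ref{main}) is trivial. For $t\neq0$, Lemma \ref{Lem2} gives (\ref{mean}) at $t/\sqrt2$, and Lemma \ref{Lem3} gives (\ref{goal}) at $t$. Together with (\ref{AC}), this is (\ref{main}).

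Conversely, assume that $G$ is concentrated on this sphere and (\ref{main}) holds. Then (\ref{AC}) and (\ref{goal}) hold, and (\ref{goal}) implies (\ref{mean}) because $\gamma_{Q^\pi}$ is centered. Lemma \ref{Lem2} with $t=1$ gives (\ref{GG}) for every $p$.
\qed

\end{document}
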